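\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\usepackage{sectsty}
\sectionfont{\centering}
\subsectionfont{\centering}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}

\title{A Short Proof of the Grim-Trigger Robustness Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer commits to a mechanism, and a sender then chooses an experiment.
Gao and Luo show that an allocation rule can be implemented at every prior
exactly when it can be implemented at one prior by a direct grim-trigger
mechanism that ignores the choice of experiment. They also characterize these
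rules by one inequality per belief. We prove their theorem in two paragraphs,
starting from the definitions. The sender's gain from concealing the state
depends on the prior and the concealment probabilities through their product,
so varying either factor imposes the same constraints. The proof needs neither
a revelation principle nor Blackwell's theorem.
\end{abstract}

\section{Introduction}

Institutions that act on evidence usually publish their rules before the
evidence exists. A licensing board sets one standard for all candidates, and a
safety regulator sets one policy for all manufacturers. The parties they govern
then decide how informative a test to undergo. Since the institution expects
different things of different parties, it needs a rule that works whatever its
prior happens to be.

\citet{GL} determine what such rules can achieve. Their main result, the
\emph{grim-trigger robustness principle} (Theorem~\ref{t:robust} below),
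equates three properties of an allocation rule. The first is robustness: one
mechanism implements it at all priors. The second is experiment-neutrality: at
a single prior, it is implemented through full revelation by a mechanism that
looks only at the posterior and punishes any residual uncertainty. The third is
an incentive constraint at each belief. Their proof has four implications, two
of which rest on an earlier theorem about a fixed prior. That theorem in turn
uses a revelation argument and Blackwell's comparison of experiments.

We give a proof that uses no earlier result. Suppose Sender conceals state $t$
with probability $x(t)$ when the prior is $\pi$. Her gain from concealment is a
sum over states with weights $\pi(t)x(t)$. Robustness lets us vary $\pi$ while
holding $x\equiv1$, and experiment-neutrality lets us vary $x$ while holding
$\pi$ fixed. Up to scale, both produce all positive weights. One computation
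therefore shows that each property implies the incentive constraints.
Conversely, when the constraints hold, one mechanism delivers both properties.

After discussing related work, we set up the model in Section~2. Section~3
treats the fixed-prior theorem, which also has a short proof but is not used
afterwards. Section~4 presents the main theorem, and Section~5 concludes. The
proofs are in Appendix~A, with the main one in Appendix~A.II. Appendix~B
settles a point about the word ``direct.''

\subsection{Related Literature}

Two lines of work bear on the argument.

\paragraph{Contracting for Information Design.}
The model and both theorems are due to \citet{GL}, whose theorem numbers we
keep. Theirs is the only earlier proof of Theorem~\ref{t:robust} that we know.
The mechanism we use appears in their proof that conditions (2) and (3) are
equivalent. So does the deviation that pools on one belief and otherwise
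reveals the state. Our contribution is to write this deviation in a form that
covers robustness as well, and to remove the fixed-prior theory from both
directions of the proof. In Section~3 we punish deviations with a constant
action, as \citet[Proposition~1]{BGL} do for a sender with a state-independent
bias. \citet{TGG} construct prior-independent policies that induce full
revelation in a model with competing senders.

\paragraph{Persuasion and Full Disclosure.}
Producing a posterior $\nu$ from a prior $\pi$ with likelihoods proportional to
$\nu/\pi$ is the standard splitting construction \citep{AM,KG}. \citet{AC} use
a related reweighting to translate posteriors from one prior to another. It is
also standard to compare Sender's payoff at a belief with her full-disclosure
payoff at that belief; see \citet{DP} and \citet{KCW}. In a one-dimensional
problem, \citet[proof of Proposition~2]{KT} use this comparison to show that
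full disclosure is optimal at all interior priors if it is optimal at one. Such
criteria take a payoff function on beliefs as given. A robust mechanism need
not define one, because it may condition on the experiment.

\section{Model}

The sets of actions $\A$ and states $\T$ are finite. Sender's payoff is
$u(a,t)$, extended linearly to lotteries over actions. A \emph{belief} is any
$\mu\in\Delta(\T)$, and a \emph{prior} is a belief $\pi$ with full support. We
write $\delta_t$ for the degenerate belief at $t$.

An \emph{experiment} is a map $E:\T\to\Delta(S)$. Here $S$ is a fixed Borel
space of signals with at least $|\T|$ points, so that full revelation is
possible. A \emph{mechanism} is a Borel map $m$ that assigns a lottery
$m(E,\mu)\in\Delta(\A)$ to each experiment and belief.\footnote{The proofs are
the same if experiments are described by their distributions of posteriors.}
Designer commits to $m$, and Sender chooses $E$. Then the state $t\sim\pi$ and
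the signal $s\sim E(t)$ are drawn, the signal yields a posterior $\mu$, and the
action is drawn from $m(E,\mu)$. An experiment is a \emph{best response} if it
maximizes the expectation of $u(a,t)$. It \emph{induces} the allocation rule
$p:\T\to\Delta(\A)$ if the action has law $p(t)$ conditional on each state $t$.

\begin{definition}\label{d:implement}
A mechanism \emph{implements} $p$ at $\pi$ if some best response induces $p$.
It does so \emph{directly} if this best response can be chosen fully revealing,
that is, with only degenerate posteriors.\footnote{This is the sense in which
\citet{GL} use implementation by a direct mechanism in their proofs.
Appendix~B shows that their theorem requires it.}
\end{definition}

\begin{definition}
The \emph{grim-trigger actions} at a belief $\mu$ are
$r(\mu)=\argmin_{a\in\A}\sum_t\mu(t)u(a,t)$.
\end{definition}

Fix an allocation rule $p$. We measure payoffs relative to $p$ by setting
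\[
g(\alpha,t)=u(\alpha,t)-u(p(t),t),
\qquad
g(\alpha,\mu)=\sum_t\mu(t)\,g(\alpha,t)
\]
for each action or lottery $\alpha$. Then $r(\mu)$ is also the set of actions
minimizing $g(\cdot,\mu)$. The \emph{gain} of an experiment is the expectation
of $g(a,t)$. It differs from Sender's expected payoff by a constant that does
not depend on the experiment, and it is zero for any experiment that induces
$p$. Hence
\begin{equation}\label{e:star}\tag{$\star$}
\text{an experiment inducing $p$ is a best response}
\iff
\text{no experiment has positive gain.}
\end{equation}

\section{Implementability}

At a fixed prior, implementability comes down to a single inequality.

\begin{theorem}[Grim-Trigger Revelation Principle; Gao and Luo]\label{t:fixed}
For any allocation rule $p$ and prior $\pi$, these conditions are equivalent.
\begin{enumerate}
\item Some mechanism implements $p$ at $\pi$.
\item Some mechanism directly implements $p$ at $\pi$.
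\item $\sum_t\pi(t)u(p(t),t)\ \ge\ \min_{a\in\A}\sum_t\pi(t)u(a,t)$.
\end{enumerate}
\end{theorem}

The inequality is necessary because Sender can always reveal nothing. For
sufficiency, Designer answers every deviation with the same action from
$r(\pi)$, whatever the signal. All deviations then pay the same amount, so
there is no need to rank them by informativeness. The proof is in
Appendix~A.I.

\section{Robustness}

\subsection{Robust Implementation}

The punishment in Section~3 depends on both the prior and the experiment. The
next two definitions each rule out one of these dependencies.

\begin{definition}
An allocation rule is \emph{robustly implementable} if a single mechanism
implements it at every prior.
\end{definition}

\begin{definition}
A mechanism is \emph{belief-based} if $m(E,\mu)$ does not depend on $E$, in
which case we write $m(\mu)$. It is \emph{grim-trigger} if $m(E,\mu)$ is
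supported on $r(\mu)$ at every nondegenerate $\mu$.
\end{definition}

Under a belief-based mechanism, full revelation induces $p$ exactly when
$m(\delta_t)=p(t)$ for all $t$.

\subsection{The Grim-Trigger Robustness Principle}

\begin{theorem}[Grim-Trigger Robustness Principle; Gao and Luo]\label{t:robust}
For any allocation rule $p$, these conditions are equivalent.
\begin{enumerate}
\item (Robustness). $p$ is robustly implementable.
\item (Experiment-Neutrality). At some prior, a belief-based grim-trigger
mechanism directly implements $p$.
\item (Pointwise Incentive Compatibility). Every belief $\mu\in\Delta(\T)$
satisfies
\[
\sum_t\mu(t)u(p(t),t)\ \ge\ \min_{a\in\A}\sum_t\mu(t)u(a,t).
\]
\end{enumerate}
\end{theorem}

Condition (1) concerns all priors and allows any mechanism, whereas condition
(2) concerns one prior and restricts the mechanism. To see why they agree,
consider the \emph{censoring experiment} with probabilities $x\in[0,1]^{\T}$.
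In state $t$ it shows a blank with probability $x(t)$ and announces $t$
otherwise. Designer answers the blank with some lottery $\alpha$. If every
announcement $t$ that occurs is answered with $p(t)$, then only the blank
contributes to the gain, which equals
\begin{equation}\label{e:product}\tag{$\star\star$}
\sum_t \pi(t)\,x(t)\,g(\alpha,t).
\end{equation}
There are two ways to guarantee this proviso. If $x\equiv1$, there are no
announcements, so it holds for every mechanism. If the mechanism is as in (2),
it holds for every $x$.

Now, (3) fails exactly when there is a belief $\nu$ at which every action is
strictly better for Sender than $p$. If the weights $\pi(t)x(t)$ are
proportional to $\nu(t)$, then \eqref{e:product} is positive whatever $\alpha$
is. Under (1) we obtain these weights by choosing $\pi$, and under (2) by
choosing $x$. If there is no such $\nu$, Designer can hold Sender's gain to at
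most zero at each posterior separately, without knowing the prior or the
experiment. Appendix~A.II gives the complete proof.

\section{Discussion}

The proof in \citet{GL} uses two mechanisms and two deviations. Their
implication from (1) to (3) passes through Theorem~\ref{t:fixed}, which first
replaces the mechanism with a direct one and then applies the uninformative
deviation. Their implication from (3) to (1) uses an experiment-contingent
mechanism, whose incentives are checked with Blackwell's theorem. The
equivalence of (2) and (3) is then proved separately, with a belief-based
mechanism and a splitting of the prior.

Our proof uses one mechanism and one deviation. It dispenses with
Theorem~\ref{t:fixed}, and so with the revelation argument, the
experiment-contingent mechanism, and Blackwell's theorem. Their limiting
argument for boundary beliefs becomes the remark that finitely many strict
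linear inequalities survive a small perturbation.

The proof also shows which hypotheses matter. It never computes the posterior
after a blank or asks how Designer responds to it. Condition (2) can therefore
be weakened: it is enough that $p$ be implemented at some prior by a mechanism
with $m(E,\delta_t)=p(t)$ for all $E$ and $t$. Moreover, the only experiments
that the proof requires Sender to have are the censoring experiments, which
include full revelation ($x\equiv0$). Theorem~\ref{t:robust} thus remains true
when Sender is confined to any set of experiments containing them.

\section*{Appendix A: Omitted Proofs}

\subsection*{A.I: Omitted Proofs in Section 3}
\subsubsection*{PROOF OF THEOREM \ref{t:fixed}}

\begin{proof}
Condition (3) says that $\min_a g(a,\pi)\le0$. By definition, (2) implies (1).

Assume (1). The mechanism answers an experiment with a constant signal by some
lottery $\alpha$. This experiment has gain $g(\alpha,\pi)$, so \eqref{e:star}
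gives $\min_a g(a,\pi)\le g(\alpha,\pi)\le0$, which is (3).

Assume (3). Fix $a^0\in r(\pi)$ and a fully revealing experiment $E^*$. Set
$m(E^*,\delta_t)=p(t)$ for each $t$, and let $m$ choose $a^0$ on all other
inputs. Then $E^*$ induces $p$, and every other experiment has gain
$g(a^0,\pi)\le0$. Now \eqref{e:star} gives (2).
\end{proof}

\subsection*{A.II: Omitted Proofs in Section 4}
\subsubsection*{PROOF OF THEOREM \ref{t:robust}}

\begin{proof}
\emph{Suppose (3) holds}, so that $\min_a g(a,\mu)\le0$ for every $\mu$. Set
$m(\delta_t)=p(t)$, and at every other belief let $m(\mu)$ be the first element
of $r(\mu)$ in a fixed ordering of $\A$. This is a belief-based grim-trigger
mechanism; it is Borel because it is defined by finitely many linear
comparisons. We have $g(m(\mu),\mu)=0$ at degenerate beliefs and
$g(m(\mu),\mu)\le0$ at all others. Conditioning on the signal, the gain of any
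experiment at any prior is therefore $\mathbb E[g(m(\mu),\mu)]\le0$. Full
revelation induces $p$, so by \eqref{e:star} it is a best response at every
prior. Thus (1) and (2) both hold.

\emph{Suppose (3) fails}, so that some belief $\nu$ has $g(a,\nu)>0$ for all
$a$. These finitely many strict inequalities survive a small perturbation, so
we may take $\nu$ to have full support. Assume that a mechanism $m$ satisfies
(1) or (2). Let $\pi=\nu$ in the first case, and let $\pi$ be the given prior
in the second. Either way, $m$ implements $p$ at $\pi$. Put
\[
c=\min_t\frac{\pi(t)}{\nu(t)}>0,
\qquad
x(t)=\frac{c\,\nu(t)}{\pi(t)}\in(0,1].
\]
Let Sender show a blank in state $t$ with probability $x(t)$ and announce $t$
otherwise.\footnote{Some state has $x(t)=1$ and is never announced, so $|\T|$
signals suffice.} Announcements contribute nothing to the gain: in the first
case $x\equiv1$, and in the second $m(\delta_t)=p(t)$. If $\alpha$ is the
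lottery with which $m$ answers the blank, the gain is
\[
\sum_t\pi(t)\,x(t)\,g(\alpha,t)=c\,g(\alpha,\nu)>0,
\]
contradicting \eqref{e:star}. Thus (1) and (2) both fail.
\end{proof}

\section*{Appendix B: Direct Implementation}

\citet{GL} call a mechanism direct if full revelation is among its best
responses. Their proof of Theorem~\ref{t:robust} takes $p$ to be induced by
that best response, as Definition~\ref{d:implement} does. One might instead
read condition (2) as allowing some other best response to induce $p$. On that
reading the equivalence is false, as the following variant of the example in
their Appendix~C shows.

Let $\A=\T=\{0,1\}$ and $u(a,t)=\mathbf 1\{a\ne t\}$, and identify a belief
with the probability of state $1$. Let $m$ toss a fair coin at beliefs $0$ and
$1$, choose action $0$ on $(0,\frac12)$, and choose action $1$ on
$[\frac12,1)$. This mechanism is belief-based and grim-trigger. Sender's
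expected payoff is $\frac12$ at the beliefs $0$, $\frac12$ and $1$, and is
smaller at all others.

At the prior $\frac14$, full revelation is therefore a best response. So is the
censoring experiment with $x(0)=\frac13$ and $x(1)=1$, whose posteriors are $0$
and $\frac12$. The rule $p$ that it induces chooses action $1$ with probability
$\frac13+\frac23\cdot\frac12=\frac23$ in state $0$, and with probability one in
state $1$. Hence $u(p(0),0)=\frac23$ and $u(p(1),1)=0$. At the belief
$\frac12$, this rule pays $\frac13$ while both actions pay $\frac12$, so
condition (3) fails.

\end{document}
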